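\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathsf E}
\renewcommand\P{\mathsf P}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\codim{codim}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{example}{Example}
\newtheorem{extstatement}{Statement}

\title{Kolmogorov widths of finite-dimensional balls:\\ subspaces with sparse bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How sparse can a basis of an order-optimal subspace in Kashin's theorem be? In
dual form this is the question of Guruswami, Lee and Wigderson about Euclidean
sections of $\ell_1^N$ given by sparse equations. We prove that integer vectors
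of bounded $\ell_1$-norm never suffice, while integer vectors of $\ell_1$-norm
$\exp(O(\sqrt{\log N}\log\log N))$ do. Earlier constructions needed a power of
$N$. The upper bound holds for the approximation of the Euclidean ball in an
arbitrary norm. As a corollary we find all pairs $(p,q)$ for which the order of
$d_n(B_p^N,\ell_q^N)$, $n\asymp N$, is attained with integer bases of bounded
$\ell_1$-norm. The lower bound rests on the integrality of a characteristic
polynomial, and the upper bound on the non-rigidity of a Hadamard-type matrix.
\end{abstract}

\paragraph{Introduction.}

The Kolmogorov width tells how well a set can be approximated by a subspace of
given dimension, but not what a good subspace looks like. The subspaces used in
practice, such as spaces of splines, have local bases. The subspaces that
provide the best known estimates are often random and have no visible structure.

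Both kinds occur in the paper of Yu.V.~Malykhin and K.S.~Ryutin~\cite{MR25},
who determined when a ball in a mixed norm is \textit{rigid}, that is, admits no
good approximation by subspaces of proportional dimension. In their
``exceptional case'' the approximating subspace is spanned by sparse vectors; in
the simplest example these are the matrices $e_{i,j}-e_{j,i}$. The other
non-rigid cases are reduced to the approximation of $B_p^N$ in $\ell_q^N$,
$q>\max\{p,2\}$, where the sharp bounds come from B.S.~Kashin's theorem. We
study whether these bounds can also be attained with sparse bases.

Let us fix the notation. For a set $K$ and a subspace $Q$ of a normed space $X$
put
$$
E(K,Q,X):=\sup_{x\in K}\inf_{y\in Q}\|x-y\|_X,\qquad
d_n(K,X):=\inf_{\dim Q\le n}E(K,Q,X).
$$
The unit ball of $\ell_p^N$ is $B_p^N$, and $1/p+1/p'=1$. For a set $S$ of
coordinates, $x_S$ is the vector that equals $x$ on $S$ and vanishes on the
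complement $S^c$. Logarithms are natural. The letters $c,C$ stand for positive
constants that may change from line to line.

We call $\|a\|_1$ the \textit{weight} of an integer vector $a\in\Z^N$. For a
vector with entries $0,\pm1$ it is the number of nonzero entries. A subspace
$Q\subset\R^N$ has weight at most $W$ if it is spanned by integer vectors of
weight at most $W$. We write $d_n^W(K,X)$ for the width in which only such
subspaces compete.

By duality,
\begin{equation}\label{dual_pq}
E(B_p^N,Q,\ell_q^N)=\sup_{y\in Q^\perp\setminus\{0\}}\frac{\|y\|_{p'}}{\|y\|_{q'}},
\end{equation}
and for any norm $X$ on $\R^N$
\begin{equation}\label{dual_X}
E(B_2^N,Q,X)=\sup\{\|y\|_2\colon y\in Q^\perp,\ \|y\|_{X^*}\le1\}.
\end{equation}
A basis of $Q$ is a system of equations for $L=Q^\perp$. The number
$$
\Delta(L):=\sqrt N\sup_{y\in L\setminus\{0\}}\frac{\|y\|_2}{\|y\|_1}
=\sqrt N\,E(B_2^N,Q,\ell_\infty^N)
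$$
is called the \textit{distortion} of $L$.

Kashin~\cite{Kas77} proved that for every $\eta\in(0,1)$
\begin{equation}\label{kashin}
d_{\eta N}(B_2^N,\ell_\infty^N)\le C(\eta)N^{-1/2}.
\end{equation}
Thus there are subspaces of codimension at most $\eta N$ and bounded distortion.
The orders of widths of all balls in the proportional regime are well known (see
\cite{Glus83,P85}). If $q\le\max\{p,2\}$, the ball is rigid and $Q=\{0\}$ is
optimal in order. Otherwise
\begin{equation}\label{orders}
d_{\eta N}(B_p^N,\ell_q^N)\asymp N^{1/q-1/\max\{p,2\}},\qquad q>\max\{p,2\}.
\end{equation}

Sparse equations have been studied mainly in the dual language, as a real
analogue of low-density parity-check codes. V.~Guruswami, J.R.~Lee and
A.~Razborov~\cite{GLR10} built subspaces of small distortion from expanders.
Guruswami, Lee and A.~Wigderson~\cite{GLW08} obtained proportional dimension and
distortion $N^{O(1/\log s)}$ with $s$ nonzero coefficients per equation.
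P.~Indyk and S.~Szarek~\cite{IS10} reached similar parameters with tensor
products. In these constructions bounded distortion requires $s=N^\delta$ with a
fixed $\delta>0$. It was asked in~\cite{GLW08} (see \cite[Question~1]{GMM22})
whether a bounded, or at least polylogarithmic, $s$ is enough.

Guruswami, P.~Manohar and J.~Mosheiff~\cite{GMM22} showed that the kernel of a
\textit{random} sparse biregular sign matrix has distortion at least
$N^{c/\log s}$. They regarded this as evidence that the trade-off
of~\cite{GLW08,IS10} is inherent to sparse constructions. Later they proved that
sparse matrices cannot have the restricted isometry property in this
regime~\cite{GMM23}; that is a property of the matrix and not of its kernel. We
know of no earlier lower bound valid for all sparse sign matrices, and of no
earlier subspace of proportional dimension and bounded distortion with
$s=N^{o(1)}$.

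We obtain both. Bounded weight is never enough, but the trade-off observed for
random matrices is not the true one.

\begin{theorem}
Let $N\ge3$, $W\ge1$ and $\eps,\eta\in(0,1)$.

A) If $1\le p\le2<q\le\infty$ and $n\le(1-\eps)N$, then
$$
d_n^W(B_p^N,\ell_q^N)\ge c(q,\eps)\,N^{1/q-1/2}
\left(\frac{\log\log N}{\log 2W}\right)^{1/2}.
$$

B) There are constants $C=C(\eta)$ and $c=c(\eta)$ such that for
$$
W\ge\exp\bigl(C\sqrt{\log N}\,\log\log N\bigr)
$$
and every norm $X$ on $\R^N$ we have
$$
d_{\eta N}^W(B_2^N,X)\le C\,d_{cN}(B_2^N,X).
$$
In particular, $d_{\eta N}^W(B_2^N,\ell_\infty^N)\le C'(\eta)N^{-1/2}$.

C) If $W\ge W_0(\eta)$, then, with $C=C(\eta)$,
$$
d_{\eta N}^W(B_2^N,\ell_\infty^N)\le
(\log W)^C\,N^{-1/2+C(\log\log W/\log W)^2}.
$$
\end{theorem}

Part A) answers the question of~\cite{GLW08} in the negative for bounded $s$ and
bounded integer coefficients, in particular for all matrices with entries
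$0,\pm1$. Part B) covers every target norm, mixed norms included. Part C) nearly
squares the exponent $1/\log s$ of~\cite{GLW08}. So even for a large constant
weight the best equations do much better than random ones.

\begin{corollary}
Fix $1\le p,q\le\infty$ and $\eta\in(0,1)$, and let $N\to\infty$. The order of
$d_{\eta N}(B_p^N,\ell_q^N)$ is always attained by subspaces of weight
$N^{o(1)}$. It is attained by subspaces of bounded weight if and only if $p>2$ or
$q\le2$. For $p\le2<q$ the weight must be at least a positive power of $\log N$.
\end{corollary}

The question of~\cite{GLW08} is not settled completely. We do not know the least
sufficient weight, which lies between $(\log N)^c$ and the bound in B), and A)
says nothing about arbitrary real coefficients. At the end of the paper we show
that a complete negative answer would imply a superlinear lower bound for linear
circuits computing the Walsh--Hadamard transform. The subspaces in B) and C) are
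obtained by a random choice.

\begin{example}
The following example shows how short equations can imply long ones. Let $k$ be
even, $N=2^k$, and index the coordinates by the vertices of the cube
$\{0,1\}^k$. Consider the equations
$$
\sum_{z'\text{ adjacent to }z}y(z')=0,\qquad z\in\{0,1\}^k,
$$
of weight $\log_2N$. Their solutions are the combinations of the Walsh functions
of degree exactly $k/2$. Let $U$ multiply the Walsh functions of degree $j$ by
$(-1)^{j(j-1)/2}$. All entries of $U$ are at most $\sqrt{2/N}$ in absolute value
(see Lemma~\ref{lem_nonrigid}), and $Uy=\pm y$ for every solution. Hence
$\|y\|_\infty\le\sqrt{2/N}\,\|y\|_1$. By~\eqref{dual_pq}, the span of the
equations approximates $B_1^N$ in $\ell_\infty^N$ with error at most
$\sqrt{2/N}$.
\end{example}

In this example the space of solutions has dimension only about $N/\sqrt k$. To
reach proportional dimension we use about $\sqrt k$ degrees at once, and this is
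the origin of $\sqrt{\log N}$ in B).

Besides~\eqref{kashin} and~\eqref{orders}, we use three known results. The first
is a weakened form of the theorem of M.~Rudelson and R.~Vershynin on random sets
of rows.

\begin{extstatement}[{\cite[Section~3]{RV08}}]\label{stm_RV}
Let $\theta\in(0,1)$, $M\ge M_0(\theta)$, and let $U$ be an orthogonal
$M\times M$ matrix with entries at most $\sqrt{2/M}$ in absolute value. There is
a set $\Omega$ of at most $\theta M$ coordinates such that
$\|(Uv)_\Omega\|_2\ge c\sqrt\theta\,\|v\|_2$ for all $v$ with at most
$\lceil M/\log^5M\rceil$ nonzero coordinates. Here $c$ is absolute.
\end{extstatement}

The second one is needed only for C).

\begin{extstatement}[\cite{MSS18}]\label{stm_MSS}
For all $v\ge1$ and $d\ge3$ there is a $d$-regular bipartite multigraph with $v$
vertices on each side such that all singular values of its $v\times v$ adjacency
matrix, except the first, are at most $2\sqrt{d-1}$.
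\end{extstatement}

The third one is needed only for the Corollary. Sparse subspaces with this
property were first constructed by Z.~Karnin~\cite{Kar11}.

\begin{extstatement}[\cite{GMM22}]\label{stm_GMM}
Let $1\le r<2$ and $\eta\in(0,1)$. For large $N$ there is a matrix with $N$
columns, at most $\eta N$ rows, entries $0,\pm1$ and at most $C(r,\eta)$ nonzero
entries per row, such that $\|y\|_r\le C(r,\eta)N^{1/r-1}\|y\|_1$ on its kernel.
\end{extstatement}

Several ideas are borrowed. The count of small eigenvalues in
Lemma~\ref{lem_local} is the argument of W.~L\"uck~\cite{Luck94} from the theory
of $L^2$-Betti numbers. Correcting an almost local vector to a vector of the
kernel is also the plan of~\cite{GMM22}, where it relies on a spectral gap of
random matrices. Interpolation on the typical Hamming weights
(Lemma~\ref{lem_nonrigid}) is the device by which J.~Alman and
R.~Williams~\cite{AW17} proved that Hadamard matrices are not rigid in Valiant's
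sense; Malykhin~\cite{M22} brought it to the theory of widths. What we need in
addition is that the low-rank part has sparse rows too.
Lemma~\ref{lem_random} follows the usual small ball scheme,
see~\cite{LPRT05}, and Lemma~\ref{lem_net} is close to the covering arguments
of~\cite{LPT06}. Part C) inserts B) into the construction of~\cite{GLW08}.

One simple observation will be used without comment. If $N\le N'$ and
$L\subset\R^{N'}$ is given by equations of weight at most $W$, then so is
$L\cap\R^N$, and its codimension in $\R^N$ does not exceed that of $L$ in
$\R^{N'}$.

\paragraph{A) The lower bound.}

We show first that the projection onto the kernel of an integer matrix of small
weight is close to a sparse matrix. No spectral gap is assumed. The
Hilbert--Schmidt norm is denoted by $\|\cdot\|_{HS}$.

\begin{lemma}\label{lem_local}
Let $G$ be a symmetric positive semidefinite integer matrix of order at most $N$
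whose rows have weight at most $V$, where $V\ge2$. Let $P$ be the orthogonal
projection onto $\ker G$. If
$$
\Lambda:=\frac{\log\log N}{\log V}
$$
exceeds an absolute constant $C_1$, then there is a matrix $T$ with at most
$\sqrt N$ nonzero entries in each column such that
$\|T-P\|_{HS}^2\le3N/\Lambda$.
\end{lemma}

\begin{proof}
We take $C_1\ge10$. Then $V\le(\log N)^{1/10}$, and $N$ is as large as we wish if
$C_1$ is large.

The eigenvalues of $G$ lie in $[0,V]$. The product of the nonzero ones is, up to
sign, a coefficient of the characteristic polynomial, so it is a positive
integer. Put $\delta=(\log N)^{-1/2}$ and let $\nu$ be the number of eigenvalues
in $(0,\delta]$. Then $1\le\delta^\nu V^N$, that is,
$$
\nu\le\frac{N\log V}{\log(1/\delta)}=\frac{2N}{\Lambda}.
$$

Define
$$
T=(I-G/V)^k,\qquad k=\left\lfloor\frac{\log N}{2\log 2V}\right\rfloor.
$$
Since $G$ is an integer matrix, a column of $I-G/V$ has at most $V+1\le2V$
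nonzero entries. So a column of $T$ has at most $(2V)^k\le\sqrt N$ of them. For
large $N$ we have $2k\delta/V\ge(\log N)^{1/3}$. Summing over the nonzero
eigenvalues $\lambda$, we get
$$
\|T-P\|_{HS}^2=\sum_{\lambda>0}(1-\lambda/V)^{2k}
\le\nu+Ne^{-(\log N)^{1/3}}\le\frac{3N}{\Lambda},
$$
where the last step uses $\Lambda\le2\log\log N$.
\end{proof}

Since $B_1^N\subset B_p^N$, it is enough to prove A) for $p=1$. Let $Q$ have
weight at most $W$ and dimension at most $(1-\eps)N$. Choose a basis of $Q$ among
the spanning vectors and write it as the rows of a matrix. The total weight of
this matrix is at most $WN$, so fewer than $\eps N/2$ columns have weight greater
than $2W/\eps$. Delete these columns and call the resulting matrix $A$. Then
$\dim\ker A\ge\eps N/2$, and the vectors of $\ker A$, extended by zeros, belong
to $Q^\perp$.

The matrix $G=A^TA$ has the same kernel as $A$, and
$$
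\sum_j|G_{ij}|\le\sum_r|A_{ri}|\sum_j|A_{rj}|\le V:=2W^2/\eps.
$$
Let $P$ and $\Lambda$ be as in Lemma~\ref{lem_local}. We have $0\le P_{ii}\le1$
and $\sum_iP_{ii}\ge\eps N/2$. Hence the set
$\mathcal I=\{i\colon P_{ii}\ge\eps/4\}$ has at least $\eps N/4$ elements. For
$i\in\mathcal I$ the vector $y=Pe_i$ lies in $Q^\perp$ and satisfies
$$
\|y\|_\infty\ge\eps/4,\qquad\|y\|_2\le1.
$$
Put $\alpha=1/2-1/q=1/q'-1/2>0$. We claim that $i\in\mathcal I$ can be chosen so
that
\begin{equation}\label{small_norm}
\|y\|_{q'}\le C(q,\eps)N^\alpha\Lambda^{-1/2}.
\end{equation}

If $\Lambda\le C_1$, this holds for any $i$, because $\|y\|_{q'}\le N^\alpha$.
Otherwise take $T$ from Lemma~\ref{lem_local}. By averaging, some
$i\in\mathcal I$ satisfies $\|(T-P)e_i\|_2^2\le12/(\eps\Lambda)$. Let $S$ be the
support of $Te_i$. Outside $S$ the vector $y$ coincides with $(P-T)e_i$, so
H\"older's inequality gives
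$$
\|y\|_{q'}\le|S|^\alpha\|y_S\|_2+N^\alpha\|y_{S^c}\|_2
\le N^{\alpha/2}+N^\alpha\sqrt{12/(\eps\Lambda)}.
$$
As $\Lambda\le2\log\log N$, we have $N^{-\alpha/2}\le C(q)\Lambda^{-1/2}$, and
\eqref{small_norm} follows.

Now~\eqref{dual_pq} yields
$E(B_1^N,Q,\ell_q^N)\ge c(q,\eps)N^{-\alpha}\Lambda^{1/2}$. It remains to note
that $\log V\le C(\eps)\log 2W$.

\paragraph{B) The upper bound.}

We may assume that $N$ is larger than some $N_0(\eta)$. Indeed, if
$c(\eta)<1/N_0(\eta)$, then for smaller $N$ the inequality holds with $Q=\{0\}$.

The equations will be of two types. The first group excludes vectors concentrated
on $N/\log^5N$ coordinates. On the remaining vectors a sparse random matrix
behaves like a dense one, and its rows form the second group.

The key point is that a certain dense orthogonal matrix coincides with a sparse
one on a large subspace, and that this subspace is itself given by sparse
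equations.

\begin{lemma}\label{lem_nonrigid}
Let $\theta\in(0,1)$, $k\ge2$ and $M=2^k$. There are an orthogonal $M\times M$
matrix $U$ with entries at most $\sqrt{2/M}$ in absolute value, integer
$M\times M$ matrices $F$, $H$ and an integer $D\ge1$ such that
\begin{itemize}
\item[(i)] $\rank F\le\theta M$;
\item[(ii)] if $Fx=0$, then $Hx=D\,Ux$;
\item[(iii)] the rows of $F$ and $H$ have weight at most
$\exp(C(\theta)\sqrt k\log k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Index the coordinates by $z\in\mathbb F_2^k$, and let $|z|$ be the number of ones
in $z$. The Walsh functions $\chi_\xi(z)=(-1)^{\xi\cdot z}$,
$\xi\in\mathbb F_2^k$, form an orthogonal basis. Put
$$
u(j)=(-1)^{j(j-1)/2}=\operatorname{Re}\bigl((1-\mathrm i)\,\mathrm i^j\bigr),
\qquad U\chi_\xi=u(|\xi|)\chi_\xi.
$$
The matrix $U$ is orthogonal. With $w=|z+z'|$, its entries are
$$
U(z,z')=2^{-k}\sum_\xi u(|\xi|)\chi_\xi(z+z')
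=2^{-k}\operatorname{Re}\bigl((1-\mathrm i)(1+\mathrm i)^{k-w}(1-\mathrm i)^w\bigr).
$$
Hence $|U(z,z')|\le\sqrt{2/M}$.

Let $A$ be the adjacency matrix of the cube, so that
$A\chi_\xi=(k-2|\xi|)\chi_\xi$. For $0\le j\le k$ the integer matrix
$A_j=(k-2j)I-A$ has rows of weight at most $2k$, and
$A_j\chi_\xi=2(|\xi|-j)\chi_\xi$.

Call an integer $j\in[0,k]$ typical if $|j-k/2|\le\sqrt{k/\theta}$. The typical
values form an interval $\{a,a+1,\ldots,a+h-1\}$ with
$h\le2\sqrt{k/\theta}+1$ and $h\le2k$. By Chebyshev's inequality, $|\xi|$ is not
typical for at most $\theta M$ vectors $\xi$. For $0\le r\le h$ put
$$
\Pi_r=A_aA_{a+1}\cdots A_{a+r-1},\qquad\Pi_0=I.
$$
The maximal weight of a row is submultiplicative, so the rows of $\Pi_r$ have
weight at most $(2k)^r$. Moreover,
$$
\Pi_r\chi_\xi=2^rr!\binom{|\xi|-a}{r}\chi_\xi.
$$
Take $F=\Pi_h$. Its kernel is spanned by the $\chi_\xi$ with typical $|\xi|$,
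which proves (i).

Let $u_r$ be the $r$-th forward difference of $u$ at the point $a$. It is an
integer, and $|u_r|\le2^r$. Newton's interpolation formula gives
$u(j)=\sum_{r<h}u_r\binom{j-a}{r}$ for all typical $j$. Therefore (ii) holds with
$$
D=2^hh!,\qquad H=\sum_{r=0}^{h-1}\frac{D}{2^rr!}\,u_r\Pi_r.
$$
The matrix $H$ is integer, and its rows have weight at most
$hD(2k)^h\le(2k)^{3h+1}$. This gives (iii).
\end{proof}

\begin{lemma}\label{lem_spread}
For $N\ge N_0(\eta)$ there is a subspace $L_0\subset\R^N$ of codimension at most
$\eta N/2$, given by equations of weight at most
$\exp(C(\eta)\sqrt{\log N}\log\log N)$, with the following property. Every
$x\in L_0$ with $\|x\|_2=1$ has a set of coordinates $S$ such that
\begin{equation}\label{flat_part}
\|x_{S^c}\|_2\ge\gamma,\qquad\|x_{S^c}\|_\infty\le\sigma^{-1/2}.
\end{equation}
Here $\gamma=\gamma(\eta)\in(0,1)$, and $\sigma\asymp N/\log^5N$ does not depend
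on $x$.
\end{lemma}

\begin{proof}
Take $M=2^k$ with $N\le M<2N$, $\theta=\eta/8$ and
$\sigma=\lceil M/\log^5M\rceil$. Apply Lemma~\ref{lem_nonrigid}, and then
Statement~\ref{stm_RV} to the matrix $U$. Regard $\R^N$ as a coordinate subspace
of $\R^M$ and put
$$
L_0=\{x\in\R^N\colon Fx=0,\ (Hx)_\Omega=0\}.
$$
These equations have the required weight, and
$\codim L_0\le2\theta M\le\eta N/2$.

Let $x\in L_0$ be a unit vector and let $S$ be a set of its $\sigma$ largest
coordinates in absolute value. The second inequality in~\eqref{flat_part} is
clear. By (ii) we have $(Ux)_\Omega=0$, whence
$$
c\sqrt\theta\,\|x_S\|_2\le\|(Ux_S)_\Omega\|_2=\|(Ux_{S^c})_\Omega\|_2
\le\|x_{S^c}\|_2.
$$
This implies the first inequality.
\end{proof}

Note that the large coefficients of $H$ do not enter the last estimate. It
involves only the orthogonal matrix $U$.

We turn to the second group of equations. Put
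$$
m=\lfloor\eta N/2\rfloor,\qquad\rho=\frac1{\gamma^2\sigma},\qquad d=\rho N.
$$
For large $N$ we have $m\ge\eta N/3$, $\rho<1$ and $d\asymp\log^5N$, with
constants depending on $\eta$. Let $B$ be a random $m\times N$ matrix with
independent entries that equal $1$ and $-1$ with probability $\rho/2$ each, and
$0$ otherwise.

\begin{lemma}\label{lem_random}
1) For every fixed unit vector $x\in L_0$,
$$
\P\bigl(\|Bx\|_1<m\gamma\sqrt\rho/60\bigr)\le e^{-m/120}.
$$
2) With probability tending to $1$, every row of $B$ has weight at most $2d$, and
$$
\|Bv\|_1\le4N\sqrt\rho\,\|v\|_2\qquad\mbox{for all }v\in\R^N.
$$
\end{lemma}

\begin{proof}
1) Let $b$ be a row of $B$, take $S$ from~\eqref{flat_part}, and put
$Y=\langle b,x_{S^c}\rangle$, $Z=\langle b,x_S\rangle$. Then
$\E Y^2=\rho\|x_{S^c}\|_2^2\ge\rho\gamma^2=1/\sigma$ and
$$
\E Y^4\le3(\E Y^2)^2+\|x_{S^c}\|_\infty^2\,\E Y^2\le4(\E Y^2)^2.
$$
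By the Paley--Zygmund inequality, $|Y|\ge\gamma\sqrt\rho/2$ with probability at
least $9/64$. The variable $Z$ is symmetric and independent of $Y$, and
$\max\{|Y+Z|,|Y-Z|\}\ge|Y|$. Hence
$$
\P\bigl(|\langle b,x\rangle|\ge\gamma\sqrt\rho/2\bigr)\ge9/128>1/15.
$$
The rows are independent. By Chernoff's bound, this event occurs for at least
$m/30$ rows, except with probability at most $e^{-m/120}$.

2) The expected number of nonzero entries in a row or a column is at most $d$. By
Chernoff's bound, all these numbers are at most $2d$, except with probability at
most $2Ne^{-d/3}=o(1)$. Fix such positions of the nonzero entries; their signs
remain independent and uniform.

For a fixed $\omega\in\{-1,1\}^m$, the coordinates $Z_j$ of $B^T\omega$ are
independent sums of at most $2d$ random signs. So $\E e^{tZ_j}\le e^{dt^2}$ for
all real $t$. Substituting $t=g/(2\sqrt d)$ and averaging over a standard
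Gaussian $g$, we obtain $\E\exp(Z_j^2/(8d))\le\sqrt2$. Consequently
$$
\P\bigl(\|B^T\omega\|_2^2>16dN\bigr)\le2^{N/2}e^{-2N}.
$$
There are at most $2^{N/2}$ vectors $\omega$. So with probability $1-o(1)$ we have
$\|B^T\omega\|_2\le4\sqrt{dN}=4N\sqrt\rho$ for all of them. Finally,
$\|Bv\|_1=\max_\omega\langle B^T\omega,v\rangle$.
\end{proof}

The last lemma turns one good section of a convex body into a small net.

\begin{lemma}\label{lem_net}
Let $K\subset\R^N$ be a symmetric convex body and let $L_1$ be a subspace of
codimension $n_0$ such that $K\cap L_1\subset rB_2^N$, $r>0$. Let $\tau\in(0,1)$
and $R=9r/\tau$. Then every set $\Sigma\subset K\cap RB_2^N$ has a subset
$\mathcal N$ of cardinality at most $(1+6/\tau)^{n_0}$ such that each point of
$\Sigma$ is within Euclidean distance $\tau R$ of $\mathcal N$.
\end{lemma}

\begin{proof}
Put $K_1=K\cap RB_2^N$ and let $\pi\colon\R^N\to\R^N/L_1$ be the quotient map.
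Equip the quotient with the norm whose unit ball is $\pi(K_1)$. Choose a maximal
subset $\mathcal N\subset\Sigma$ whose images are at pairwise distances greater
than $\tau/3$. Comparison of volumes in dimension $n_0$ gives the bound on
$|\mathcal N|$.

By maximality, for $x\in\Sigma$ there are $x_0\in\mathcal N$ and $v\in K_1$ such
that $e:=x-x_0-\tau v/3\in L_1$. Since $e\in3K$, we have $\|e\|_2\le3r$. Thus
$\|x-x_0\|_2\le\tau R/3+3r<\tau R$.
\end{proof}

We can now prove B). Put $\tau=\gamma\eta/1000$. Choose $c=c(\eta)<1$ so small
that $(1+6/\tau)^{cN}\le e^{\eta N/720}$; the right-hand side is at most
$e^{m/240}$. Let $K$ be the unit ball of $X^*$ and $r=d_{cN}(B_2^N,X)>0$. In
finite dimension the infimum defining the width is attained. So
by~\eqref{dual_X} there is a subspace $L_1$ of codimension at most $cN$ with
$K\cap L_1\subset rB_2^N$. Apply Lemma~\ref{lem_net} to
$$
\Sigma=\{x\in K\cap L_0\colon\|x\|_2=R\},\qquad R=9r/\tau.
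$$

By Lemma~\ref{lem_random} and the union bound, with probability $1-o(1)$ the
matrix $B$ satisfies 2) and
$$
\|Bx_0\|_1\ge Rm\gamma\sqrt\rho/60\ge R\eta\gamma N\sqrt\rho/180
\qquad\mbox{for all }x_0\in\mathcal N.
$$
Fix such a matrix. For $x\in\Sigma$ and the nearest point $x_0\in\mathcal N$,
$$
\|Bx\|_1\ge\|Bx_0\|_1-4N\sqrt\rho\,\tau R
\ge R\eta\gamma N\sqrt\rho\left(\frac1{180}-\frac1{250}\right)>0.
$$
So the subspace $L=L_0\cap\ker B$ does not meet $\Sigma$. As $K$ is convex and
contains the origin, $K\cap L\subset RB_2^N$.

The subspace $Q=L^\perp$ has dimension at most $\eta N/2+m\le\eta N$ and the
required weight. By~\eqref{dual_X}, $E(B_2^N,Q,X)\le9r/\tau$. The assertion about
$\ell_\infty^N$ follows from~\eqref{kashin}. Observe that the distribution of the
random subspace $Q$ does not depend on $X$.

\paragraph{C) Smaller weights.}

Put
$$
d=\bigl\lfloor\exp\bigl(c(\log W/\log\log W)^2\bigr)\bigr\rfloor,
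$$
where $c=c(\eta)$ is so small that B), with $\eta/4$ in place of $\eta$, applies
to the weight $W$ in all dimensions from $3$ to $d$. If $N\le d$, we are done.
Let $N>d$.

By B) there is a subspace $L_d\subset\R^d$ of codimension at most $\eta d/4$,
given by equations of weight at most $W$, with $\Delta(L_d)\le C_0=C_0(\eta)$.
Put $\kappa=1/(4C_0^2)$. For $y\in L_d$ and $|S|\le\kappa d$,
$$
\sqrt d\,\|y_{S^c}\|_2\ge\|y\|_1-\sqrt{\kappa d}\,\|y\|_2
\ge\sqrt d\,\|y\|_2/(2C_0),
$$
that is,
\begin{equation}\label{inner}
\|y\|_2\le2C_0\|y_{S^c}\|_2.
\end{equation}

Take the graph from Statement~\ref{stm_MSS} with $v=\lceil N/d\rceil$. Its
$N'=vd\le2N$ edges will be the coordinates. Let $L\subset\R^{N'}$ consist of the
vectors whose restriction to the $d$ edges at each vertex, taken in a fixed
order, belongs to $L_d$. The equations of $L$ have weight at most $W$, and
$\codim L\le2v\cdot\eta d/4\le\eta N$.

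Let $x\in L$, and let $S$ be a set of $\alpha N'$ edges. Call a vertex heavy if
more than $\kappa d$ of its edges belong to $S$. On each side the proportion of
heavy vertices is at most $\alpha/\kappa$. Let $S'$ be the set of edges with both
ends heavy. Apply~\eqref{inner} at all the other vertices and sum the squares.
Each edge has two ends, so
\begin{equation}\label{step}
\|x_{(S')^c}\|_2^2\le8C_0^2\|x_{S^c}\|_2^2.
\end{equation}
The bound on the singular values shows that $\alpha'=|S'|/N'$ satisfies
$$
\alpha'\le\frac{\alpha^2}{\kappa^2}+\frac{2\alpha}{\kappa\sqrt d}.
$$
Put $\mu=2\alpha/\kappa^2$ and $\mu'=2\alpha'/\kappa^2$. If $W_0(\eta)$ is large,
then $d\ge(4/\kappa)^4$, and we get $\mu'\le\mu\max\{\mu,d^{-1/4}\}$.

Start with a set $S$ of the $\lfloor\kappa^2N'/4\rfloor$ largest coordinates of
$x$. Then $\mu\le1/2$ and
$$
\|x_{S^c}\|_2\le\frac{\|x\|_1}{\sqrt{|S|+1}}\le\frac{2\|x\|_1}{\kappa\sqrt{N'}}.
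$$
Repeat the passage from $S$ to $S'$. After $O(\log\log d)$ steps we have
$\mu\le d^{-1/4}$, and after $O(\log N/\log d)$ further steps the set is empty.
Multiplying the inequalities~\eqref{step}, we obtain
$$
\|x\|_2\le(\log d)^CN^{C/\log d}N^{-1/2}\|x\|_1,\qquad C=C(\eta).
$$
Together with~\eqref{dual_pq}, applied to $L\cap\R^N$, this proves C) and
completes the proof of the Theorem.

\paragraph{Proof of the Corollary.}

If $q\le\max\{p,2\}$, the subspace $\{0\}$ is optimal in order. In the other
cases the order is given by~\eqref{orders}, and we use the inequality
$\|x\|_q\le N^{1/q}\|x\|_\infty$.

Let $2<p<q$. Take the row space $Q$ of the matrix from Statement~\ref{stm_GMM}
with $r=p'$. It has bounded weight, and by~\eqref{dual_pq}
$$
E(B_p^N,Q,\ell_q^N)\le N^{1/q}E(B_p^N,Q,\ell_\infty^N)\le CN^{1/q-1/p}.
$$

Let $p\le2<q$. Since $B_p^N\subset B_2^N$, part B) gives the error
$CN^{1/q-1/2}$ with weight $N^{o(1)}$. By A), an error of this order is possible
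only if $\log 2W\ge c\log\log N$.

\paragraph{Two remarks on real coefficients.}

The first remark explains why the bases in B) must be ill-conditioned. Let $A$ be
a real matrix with $N$ columns, at most $(1-\eps)N$ rows, and at most $s$ nonzero
entries in each row and column. Suppose that the ratio of any two of its nonzero
singular values is at most $\varkappa$. Then
$$
\Delta(\ker A)\ge c(\eps)N^{c/(\varkappa^2\log 2s)}.
$$
Indeed, put $G=A^TA$, $k=\lfloor\log N/(2\log 2s^2)\rfloor$ and
$T=(I-G/\|G\|)^k$, and let $P$ be the projection onto $\ker A$. The columns of
$T$ have at most $\sqrt N$ nonzero entries, and $\|T-P\|\le e^{-k/\varkappa^2}$
in the operator norm. Choose $i$ with $P_{ii}\ge\eps$. The vector $y=Pe_i$
satisfies $\|y\|_2\ge\sqrt\eps$ and
$\|y\|_1\le N^{1/4}+\sqrt N e^{-k/\varkappa^2}$, which gives the claim. So the
trade-off of~\cite{GLW08,GMM22} cannot be improved by well-conditioned systems of
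this kind.

The second remark concerns the part of the question that remains open. Suppose
that the Walsh--Hadamard transform of order $N=2^k$ is computed by a linear
circuit with $O(N)$ gates of fan-in two and arbitrary real coefficients. Let $U$
be the normalized Walsh--Hadamard matrix and put
$L_0=\{x\colon(Ux)_\Omega=0\}$, with $\Omega$ from Statement~\ref{stm_RV}. The
proof of B) shows that $L=L_0\cap\ker B$ has dimension at least $N/2$ and bounded
distortion for a suitable $B$.

Append to each $x\in L$ the values of all gates, multiplied by a positive number
so small that the appended part always has Euclidean norm at most $\|x\|_2$. The
new subspace lies in dimension $O(N)$ and still has bounded distortion. It is
given by the equations of the gates, the equations of $B$, and the vanishing of
the outputs from $\Omega$. Each of them has $O(\log^5N)$ terms. Hence a proof
that real equations of polylogarithmic length never suffice would show that the
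Walsh--Hadamard transform has no linear circuits of size $O(N)$. To our
knowledge, no such lower bound is known.

\end{document}
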